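\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}

\title{Necessary and Sufficient Conditions for Nonparametric Mixed-Scale Identification of Treatment Effects with an Invalid Instrument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The MR MiSTERI method identifies the effect of treatment on the treated from an invalid instrument, provided that neither the effect nor the odds ratio selection bias varies with the instrument and that the outcome is heteroscedastic. Its identification theorem assumes a normal outcome and a linear log odds ratio, which force the effect to be a location shift. We remove all three restrictions. The outcome densities, the odds ratio function and the quantile map describing the effect are left unspecified, and we give a necessary and sufficient condition for identification of the entire counterfactual distribution. For normal outcomes this condition is heteroscedasticity. We then ask whether the original assumptions, which restrict only the mean effect, suffice once normality is deleted. They do if and only if the set of treatment levels has an accumulation point. In that case a linear effect is identified unless the untreated outcome is normal and homoscedastic. For a binary outcome, three distinct baseline risks suffice. Finally, we construct a $\sqrt n$-consistent, asymptotically normal estimator of a location effect that uses no model for the outcome or the selection bias.
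\end{abstract}

\section{Introduction}

Mendelian randomization (MR) studies the effect of a treatment $A$ on an outcome $Y$ by taking a genetic variant $Z$ as an instrumental variable (IV) \citep{DS03}. A conventional analysis asks three things of the variant:
\begin{description}
\item[(A1)] it is associated with the treatment;
\item[(A2)] it is independent of the unmeasured confounders;
\item[(A3)] it acts on the outcome only through the treatment.
\end{description}
Even a valid IV needs a further restriction to identify the effect of treatment on the treated (ETT). \citet{R94} requires the additive effect to be the same at every level of the IV. \citet{LL20} show that one can instead restrict the odds ratio between the treatment and the treatment-free potential outcome. In genetic applications, population structure and pleiotropy put (A2) and (A3) themselves in doubt.

One response is to exploit heteroscedasticity of the treatment \citep{L12,TSW21}. \citet{ZL20} proposed another, called MR MiSTERI, which imposes both of the homogeneity restrictions above and none of (A1)--(A3). Their main theorem identifies the ETT when the outcome is normal with a variance that depends on $Z$; see also the reviews of \citet{K24} and \citet{Y25}. They suggest Gaussian mixture and location-scale models for other outcomes, without proving identification in those models, and they leave binary outcomes open. Subsequent work on invalid instruments has used different assumptions: negative controls \citep{D22}, other pairs of scales for a binary outcome \citep{ZL25}, or a multiplicative treatment model with a stable direct effect \citep{JL26}. We know of no result that determines when the two homogeneity restrictions identify the effect for a general outcome distribution.

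In this paper we give such results, summarized in Table~\ref{tab}. The main one, Theorem~\ref{thm:main}, contains the theorem of \citet{ZL20} and involves no parametric assumption. It rests on the following observation. If the selection bias does not vary with $Z$, then selection leaves the odds ratio between $Z$ and the treatment-free outcome unchanged. Any difference between the $Z$--$Y$ odds ratio curves of the treated and the untreated is therefore caused by the treatment. The effect can be read off exactly when the curve has no symmetry. Theorems~\ref{thm:mean} and~\ref{thm:binary} and Proposition~\ref{prop} determine how much survives when only the mean effect is homogeneous, and Theorem~\ref{thm:est} concerns estimation.

Several ingredients have precedents. Describing an effect by a quantile map is standard in Robins's structural distribution models \citep[see][]{VJ14} and in \citet{AI06}. Equality of odds ratio functions across time periods underlies \citet{TPR24}. Iterating a monotone map towards a fixed point is a device of \citet{DF15} and \citet{T15}, who work with valid instruments. Recovering a shift between two curves is the subject of shape-invariant regression \citep{HM90,KE95}, where Fourier criteria are also used \citep{GLM07}. Non-normality is a known source of identification in linear structural models \citep{S06,S23}.

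\begin{table}[t]
\centering\small
\caption{Identification without normality. The assumptions are stated in Section 2.}\label{tab}
\begin{tabular}{p{3.1cm}p{5.9cm}p{5.5cm}}
\toprule
 & Linear log odds ratio (B2) & Arbitrary odds ratio (C2)\\
\midrule
Effect homogeneous in distribution (C1) & A location effect is identified unless the densities are Gaussian times periodic (Theorem~\ref{thm:main}(c)) & An arbitrary effect is identified if and only if (C3) holds (Theorem~\ref{thm:main}(a))\\[3pt]
Effect homogeneous in mean (B1) & Heteroscedasticity suffices if and only if the treatment levels accumulate (Theorem~\ref{thm:mean}) & Every real value can be compatible with the data, even for normal outcomes (Proposition~\ref{prop})\\
\bottomrule
\end{tabular}
\end{table}

\section{Methods}

\subsection{Setting and the Gaussian Identification Result}

We observe $(Z,A,Y)$. The IV takes values in a set $\cZ$ with reference level $0$. The treatment takes values in a closed set $\cA\subset\R$ containing $0$ and at least one other point. The law of $Y$ given $A=a,Z=z$ is regarded as known for every $(a,z)$; for continuous variables this means that a version has been fixed, for instance by continuity. We write $\mu(a,z)$ for its mean. Among the untreated we denote this law by $F_z$ and its variance by $\sigma^2(z)$. Covariates can be handled by conditioning on them throughout.

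Let $Y_0$ be the treatment-free potential outcome, so that $Y=Y_0$ when $A=0$. The ETT is $\beta(a)=E(Y-Y_0\mid A=a)$. A parameter value is \emph{compatible} if it arises from some joint law of $(Z,A,Y,Y_0)$ that satisfies the stated assumptions and has the observed marginal. The parameter is \emph{identified} if only one value is compatible.

The assumptions of \citet{ZL20} are as follows.
\begin{description}
\item[(B1)] $E(Y-Y_0\mid A=a,Z=z)=\beta(a)$ for every $z$.
\item[(B2)] Given $A=a,Z=z$, the law of $Y_0$ is proportional to $e^{\gamma a y}F_z(dy)$.
\item[(B3)] $\sigma^2(z)$ is not constant.
\item[(N)] Given $A$ and $Z$, the outcome is normal with variance $\sigma^2(Z)$.
\end{description}
They take $\beta(a)=\beta a$. For binary $A$ and $Z$, with $D(z)=\mu(1,z)-\mu(0,z)$, their Theorem 1 gives
\begin{equation}\label{eq:old}
\gamma=\frac{D(1)-D(0)}{\sigma^2(1)-\sigma^2(0)},\qquad
\beta=\frac{D(1)\sigma^2(0)-D(0)\sigma^2(1)}{\sigma^2(0)-\sigma^2(1)}.
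\end{equation}

\subsection{Identification with an Unrestricted Effect and Unrestricted Selection Bias}

Fix a treatment level $a\ne0$. In this subsection we assume that, for every $z$, the law $F_z$ and the law of $Y$ given $A=a,Z=z$ have continuous positive densities on $\R$, denoted by $f_z=p_{0z}$ and $p_{az}$. We replace (B1), (B2) and (N) by two assumptions.
\begin{description}
\item[(C1)] Homogeneous effect: there is an increasing bijection $T$ of $\R$, the same for all $z$, such that $Y$ and $T(Y_0)$ have the same law given $A=a,Z=z$.
\item[(C2)] Homogeneous selection bias: there is a measurable function $w>0$, the same for all $z$, such that the density of $Y_0$ given $A=a,Z=z$ is proportional to $w(y)f_z(y)$.
\end{description}
The map $T$ sends quantiles of $Y_0$ to quantiles of $Y$, and individual ranks need not be preserved. The function $w$ is the odds ratio function of \citet{C07}. For a binary treatment, (C2) says that $\operatorname{logit}\Pr(A=1\mid Y_0,Z)$ is the sum of an arbitrary function of $Y_0$ and an arbitrary function of $Z$. Under (B1), (B2) and (N), both $Y$ and $Y_0$ are conditionally normal with variance $\sigma^2(z)$. Hence (C1) and (C2) hold with $T(y)=y+\beta(a)$ and $w(y)=e^{\gamma ay}$.

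Let $\cT$ be the group of increasing bijections of $\R$ that preserve Lebesgue null sets in both directions. Equivalently, the map and its inverse are locally absolutely continuous. The map $T$ automatically belongs to $\cT$, since it carries one positive density to another. Define the observable curves
\[
g_z(y)=\log\frac{f_z(y)}{f_0(y)},\qquad g^a_z(y)=\log\frac{p_{az}(y)}{p_{a0}(y)}.
\]
Up to constants, these are the log odds of $Z=z$ against $Z=0$ given $Y=y$, among the untreated and the treated respectively. Call $c\in\R$ a \emph{generalized period} of $g=(g_z)_{z\in\cZ}$ if, for each $z$, the difference $g_z(y+c)-g_z(y)$ does not depend on $y$. Call $g$ \emph{linear-periodic} if it has a nonzero generalized period. This means that each $g_z$ is a linear function plus a periodic one, with a common period. The following condition takes the place of (B3).
\begin{description}
\item[(C3)] No symmetry: (i) there is no open interval on which all the $g_z$ are constant, and (ii) there is no $h\in\cT$ for which $g\circ h$ is linear-periodic.
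\end{description}

\begin{theorem}\label{thm:main}
Under (C1) and (C2), the compatible maps $T$ are exactly the members of $\cT$ for which
\begin{equation}\label{eq:key}
g_z^a(T(y))-g_z(y)\quad\text{does not depend on $y$, for every $z$.}
\end{equation}
\begin{itemize}
\item[(a)] The map $T$ is identified if and only if (C3) holds. In that case the law of $Y_0$ given $A=a,Z=z$ is identified, and so is $\beta(a)=E\{Y-T^{-1}(Y)\mid A=a\}$ whenever it exists. If (C3) fails, another compatible map makes $Y_0$ strictly smaller in the stochastic order given $A=a$.
\item[(b)] Suppose that $T$ is known to be a translation, $T(y)=y+\beta(a)$. The compatible values form the set $\beta(a)+H$, where $H$ is the closed group of generalized periods of $g$. Thus $\beta(a)$ is identified if and only if $g$ is not linear-periodic.
\item[(c)] Suppose in addition that $w$ is known to be of the form $e^{\gamma ay}$. Then $(\beta(a),\gamma)$ is identified unless there are $s,c>0$ such that
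\begin{equation}\label{eq:gp}
f_z(y)=\exp\{-(y-m_z)^2/(2s^2)\}\,q_z(y)\quad\text{for every }z,
\end{equation}
with $m_z\in\R$ and $q_z$ of period $c$. If \eqref{eq:gp} holds, neither parameter is identified.
\end{itemize}
\end{theorem}

Condition (C3) involves only the untreated and is usually easy to check.

\begin{corollary}\label{cor}
Condition (C3) holds if some $g_z$ is constant on no open interval and has either a finite nonzero number of local extrema or a finite limit at $+\infty$ or $-\infty$. If $Z$ is binary and $g_1$ is continuously differentiable with finitely many critical points, then (C3) fails if and only if $g_1$ is a monotone bijection of $\R$ onto $\R$.
\end{corollary}

\noindent\textbf{Remark 1.} If the $F_z$ are normal, every $g_z$ is a polynomial of degree at most two, and (C3) is equivalent to (B3). Under (N) with binary $A$ and $Z$, the parabola $g_1^a$ has its vertex at
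\[
y_a^*=\frac{\mu(a,1)\sigma^2(0)-\mu(a,0)\sigma^2(1)}{\sigma^2(0)-\sigma^2(1)},\qquad a=0,1,
\]
where $g_1^0=g_1$. The formula for $\beta$ in \eqref{eq:old} is therefore the displacement $y_1^*-y_0^*$ of the vertex. The same reading works for any curve $g_z$ that strictly decreases and then strictly increases. By \eqref{eq:key}, $T$ sends the minimizer of $g_z$ to that of $g_z^a$. It sends any other $y$ to the point, on the corresponding side, at which $g_z^a$ exceeds its minimum by $g_z(y)-\min g_z$.

\medskip
\noindent\textbf{Remark 2.} The group $H$ is $\{0\}$, a lattice $c\mathbb Z$, or $\R$, and the last case occurs only when every $g_z$ is affine. Suppose that $\cA$ is an interval, that part (b) applies at every level, and that $\beta(\cdot)$ is known to be continuous. Two compatible functions then differ by a continuous $H$-valued function vanishing at $0$. So $\beta(\cdot)$ is identified if and only if some $g_z$ is not affine.

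\subsection{Identification with a Homogeneous Mean Effect}

Assumption (C1) concerns distributions, whereas (B1) concerns means. The strongest statement one could hope for is that (B1), (C2) and (B3) identify the ETT. This is false, even for normal outcomes.

\begin{proposition}\label{prop}
Let $\cZ=\{0,\dots,d\}$. Suppose that the $F_z$ have finite means and continuous positive densities, with $f_{z-1}(y)/f_z(y)\to0$ as $|y|\to\infty$ for $z=1,\dots,d$. This holds for normal laws with increasing variances. Then, under (B1) and (C2), every real number is a compatible value of $\beta(a)$, for each $a\neq0$.
\end{proposition}

With (B1) we therefore retain (B2), and ask whether (N) can be deleted. Assume that each $F_z$ is nondegenerate. Let $K_z(t)=\log\int e^{ty}F_z(dy)$, and let $I_z$ be the interior of the set on which $K_z$ is finite. For the rest of this subsection and the next, (B2) includes the regularity condition that $\gamma a\in I_z$ for all $a\in\cA$ and $z\in\cZ$. As \citet{ZL20} observe, (B1) and (B2) give
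\begin{equation}\label{eq:mean}
\mu(a,z)=\beta(a)+K_z'(\gamma a)\qquad(a\in\cA,\ z\in\cZ).
\end{equation}
Conversely, every solution of \eqref{eq:mean} satisfying the regularity condition is compatible. To see this, for $A\neq0$ draw $Y_0$ from the law in (B2), independently of $Y$ given $(A,Z)$.

\begin{theorem}\label{thm:mean}
\leavevmode
\begin{itemize}
\item[(a)] If $\cA$ has an accumulation point in $\R$, then (B1)--(B3) identify $\gamma$ and the whole function $\beta(\cdot)$.
\item[(b)] If $\cA$ has no accumulation point and $\cZ$ has at least two levels, then (B1)--(B3) do not suffice. Some observed law satisfying (B3), with continuous positive densities and all exponential moments, is compatible both with $\beta(\cdot)\equiv0$ and with a function $\beta(\cdot)$ that vanishes only at $0$.
\item[(c)] If $\cA$ has an accumulation point and the effect is known to be linear, $\beta(a)=\beta a$, then (B1) and (B2) identify $(\beta,\gamma)$ if and only if the $F_z$ are not all normal with a common variance.
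\end{itemize}
\end{theorem}

\noindent\textbf{Remark 3.} For a continuous treatment, part (a) covers the Gaussian mixture and location-scale models of \citet{ZL20}. Part (c) shows that normality is in fact the least favourable case: a single non-normal stratum identifies a linear effect, with no instrument at all.

\subsection{Identification with a Binary Treatment and a General or Binary Outcome}

For a binary treatment, Theorem~\ref{thm:mean}(b) shows that (B3) has to be strengthened. The correct condition compares the variances $K_z''(t)$ of all the exponential tilts, whereas (B3) looks only at $t=0$. For a binary outcome, (B2) restricts nothing beyond homogeneity of the odds ratio.

\begin{theorem}\label{thm:binary}
Let $\cA=\{0,1\}$, write $\beta=\beta(1)$, and assume (B1) and (B2).
\begin{itemize}
\item[(a)] Let $Z$ be binary and fix $F_0,F_1$. The pair $(\beta,\gamma)$ is identified for every true value $\gamma\in I_0\cap I_1$ if and only if $K_1''-K_0''$ is not identically zero and does not change sign on $I_0\cap I_1$.
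\item[(b)] Let $Y$ be binary, with baseline risks $r_z=\Pr(Y=1\mid A=0,Z=z)\in(0,1)$. If the $r_z$ take at least three values, then $(\beta,\gamma)$ is identified. If they take exactly two values $r$ and $r'$, the compatible log odds ratios are $\gamma$ and $-\gamma-\operatorname{logit}r-\operatorname{logit}r'$. When these two numbers differ, so do the corresponding values of $\beta$.
\end{itemize}
\end{theorem}

The condition in (a) holds whenever $F_1$ is the convolution of $F_0$ with a nondegenerate law, which includes normal laws with $\sigma^2(1)>\sigma^2(0)$. Part (b) applies to a single variant whose three genotypes carry different baseline risks. It extends MR MiSTERI to binary outcomes on its original pair of scales.

\subsection{Estimation without Distributional Assumptions}

Let $A$ and $Z$ be binary and consider the model of Theorem~\ref{thm:main}(b), with $\beta=\beta(1)$. Equation \eqref{eq:key} says that $b$ is compatible exactly when the functions
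\[
u_b(y)=p_{11}(y+b)p_{00}(y),\qquad v_b(y)=p_{10}(y+b)p_{01}(y)
\]
are proportional. We compare their Fourier transforms, which avoids dividing by estimated densities.

Given $n$ independent observations from the population, let $C_{az}$ be the set of indices with $(A_i,Z_i)=(a,z)$ and let $n_{az}$ be its size. Let $\phi$ be the standard normal density, $\tau=n^{-1/3}$ and $\phi_\tau(x)=\phi(x/\tau)/\tau$. Put
\[
\hat U(b,t)=\frac1{n_{11}n_{00}}\sum_{i\in C_{11}}\sum_{j\in C_{00}}e^{\mathrm{i}tY_j}\phi_\tau(Y_i-Y_j-b),
\]
and define $\hat V(b,t)$ in the same way with $C_{10},C_{01}$ in place of $C_{11},C_{00}$. For a compact interval $B$, let $\hat\beta$ minimize
\[
\int\big|\hat U(b,t)\hat V(b,0)-\hat V(b,t)\hat U(b,0)\big|^2\phi(t)\,dt\qquad\text{over }b\in B.
\]

\begin{theorem}\label{thm:est}
Assume (C1) with $T(y)=y+\beta$ and (C2), with $\beta$ in the interior of $B$. Suppose that each $\pi_{az}=\Pr(A=a,Z=z)$ is positive, and that each $p_{az}$ is positive and bounded with two bounded continuous derivatives. If $\beta$ is identified, that is, if $g$ is not linear-periodic, then
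\[
\sqrt n(\hat\beta-\beta)\xrightarrow{d}N(0,\Sigma),
\]
where $\Sigma\in(0,\infty)$ is given in \eqref{eq:Sigma}.
\end{theorem}

\section{Examples}

\paragraph{Heteroscedasticity is not necessary.}
Let $Z$ be binary and $f_z(y)=f(y-\theta z)$, where $f$ is the logistic density and $\theta\ne0$. The variances are equal, so \eqref{eq:old} is undefined. However, $g_1$ is strictly monotone with finite limits $\pm\theta$. By Corollary~\ref{cor} and Theorem~\ref{thm:main}(a), an arbitrary effect $T$ is identified under an arbitrary selection bias $w$. Here the information comes from the shift $\theta$, which may be entirely pleiotropic.

\paragraph{Heteroscedasticity is not sufficient, even for a linear effect.}
Let $\cA$ be any set of integers, $f_0=\phi$ and $f_1(y)\propto\phi(y)(1+\frac12\cos y)$. The variances are $1$ and $(1+\frac12e^{-1/2})^{-1}\approx0.77$. Let $Y=2\pi A+\varepsilon$, where $\varepsilon$ has density $f_z$ given $A$ and $Z=z$. For every integer $a$,
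\[
f_z(y-2\pi a)\propto e^{2\pi ay}f_z(y).
\]
The data are therefore explained both by an unconfounded effect, $(\beta,\gamma)=(2\pi,0)$, and by confounding with no effect, $(\beta,\gamma)=(0,2\pi)$. These densities have the form \eqref{eq:gp}.

\paragraph{A Gaussian mixture model that is not identified.}
Let $A$ and $Z$ be binary and $Y=\mu(A,Z)+(1+Z)(R+N/5)$. Here $R$ is a fair random sign and $N$ is standard normal, independent of each other and of $(A,Z)$. This law belongs to the mixture model in Section 2.4 of \citet{ZL20}. With $\Delta=K_1'-K_0'$,
\[
\Delta'(t)=4\operatorname{sech}^2(2t)-\operatorname{sech}^2(t)+\frac3{25},\qquad
\Delta'(\log3)=\frac{324}{1681}-\frac{6}{25}<0.
\]
Since $\Delta(t)\to\pm\infty$ as $t\to\pm\infty$, the value $\Delta(\log3)$ is attained at least three times. If the true $\gamma$ is $\log3$, then \eqref{eq:mean} has at least three solutions, with three different values of the ETT. By Theorem~\ref{thm:mean}(a), the same error distribution causes no difficulty when the treatment is continuous.

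\section{Discussion}

Mixed-scale identification does not depend on normality. When the effect is homogeneous in distribution, what matters is the absence of symmetry in the instrument--outcome odds ratio curve, and unequal normal variances are one way to obtain it. When only the mean effect is homogeneous, some restriction on the form of the selection bias is unavoidable in general. With a linear log odds ratio, heteroscedasticity is enough for continuous treatments but not for binary or count treatments.

The homogeneity assumptions remain substantive, and Theorem~\ref{thm:main} requires continuous positive densities. Identification through a finite limit in Corollary~\ref{cor} relies on the tails and may be hard to use in samples. Our estimation result covers only a location effect with binary $A$ and $Z$; we make no claim of efficiency and have not studied it numerically. Estimating an unrestricted $T$, and extending the theory to many weak instruments, are left open.

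\newpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\large\bf Supplementary Materials}\end{center}

\section*{Proof of Theorem \ref{thm:main}}

\emph{The compatible maps.} Under (C1) and (C2), a change of variables gives constants $k_z>0$ with
\[
p_{az}(T(y))\,T'(y)=k_z\,w(y)f_z(y)\quad\text{for almost every }y.
\]
Divide by the same equation for $z=0$. This gives \eqref{eq:key} almost everywhere, and hence everywhere by continuity.

Conversely, let $\tilde T\in\cT$ satisfy $g_z^a\circ\tilde T=g_z+\kappa_z$ for constants $\kappa_z$. Define $Y_0=\tilde T^{-1}(Y)$ on $\{A=a\}$. Then (C1) holds, and the density of $Y_0$ given $A=a,Z=z$ is
\[
p_{az}(\tilde T(y))\tilde T'(y)=e^{\kappa_z}\tilde w(y)f_z(y),\qquad
\tilde w(y)=\frac{p_{a0}(\tilde T(y))\tilde T'(y)}{f_0(y)}.
\]
Since $\tilde T\in\cT$, the function $\tilde w$ is positive almost everywhere, so (C2) holds too.

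It follows that the compatible maps are the maps $T\circ S$, where $T$ is the true map and $S$ ranges over the group
\[
\cS=\{S\in\cT:\ g_z\circ S-g_z\text{ is constant for every }z\}.
\]

\emph{Part (a).} We show that $\cS$ is trivial exactly when (C3) holds. Let $S\in\cS$ differ from the identity, and write $g_z\circ S=g_z+\kappa_z$.

Suppose first that $S$ has a fixed point. Evaluating there gives $\kappa_z=0$ for every $z$. Let $J$ be a component of the open set $\{y:S(y)\ne y\}$. Since $J\ne\R$, it has a finite endpoint $y^*$, and $S(y^*)=y^*$. The map $S$ sends $J$ onto itself, and $S(y)-y$ has constant sign on $J$. Replacing $S$ by $S^{-1}$ if necessary, we may assume that $S$ moves the points of $J$ towards $y^*$. For $y\in J$, the iterates $S^n(y)$ converge monotonically to a fixed point between $y$ and $y^*$, which must be $y^*$. Hence $g_z(y)=g_z(S^n(y))\to g_z(y^*)$. All the $g_z$ are thus constant on $J$, and (C3)(i) fails.

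Suppose next that $S$ has no fixed point. We may assume that $S(y)>y$ for all $y$. Then $S^n(0)\to\pm\infty$ as $n\to\pm\infty$, because a finite limit would be a fixed point. Define
\[
h(n+x)=S^n\big(xS(0)\big)\qquad(n\in\mathbb Z,\ 0\le x<1).
\]
This is an increasing bijection of $\R$. On each interval $[n,n+1]$ it agrees with a member of $\cT$, so $h\in\cT$. Moreover $h(y+1)=S(h(y))$, so $g\circ h$ has generalized period $1$ and (C3)(ii) fails.

Thus (C3) implies that $T$ is identified. The law of $Y_0$ given $A=a,Z=z$ is then that of $T^{-1}(Y)$.

For the converse, suppose that (C3)(i) fails on an interval $J$. Take a smooth increasing diffeomorphism $S$, other than the identity, with $S(y)\ge y$ everywhere and $S(y)=y$ outside $J$. If instead (C3)(ii) fails, with generalized period $c>0$, take $S(y)=h(h^{-1}(y)+c)$. In both cases $S\in\cS$, so $T\circ S$ is compatible. It replaces the law of $Y_0$ by that of $S^{-1}(Y_0)$. This variable is at most $Y_0$, and is smaller with positive probability.

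\emph{Part (b).} The translation by $c$ belongs to $\cS$ exactly when $c\in H$. The group $H$ is closed because it is defined by the equations $g_z(y+c)-g_z(y)=g_z(c)-g_z(0)$, and the $g_z$ are continuous.

\emph{Part (c).} Write $t=\gamma a$. A pair $(b,t)$ is compatible if and only if $p_{az}(y+b)\propto e^{ty}f_z(y)$ for every $z$. Given one compatible pair, $(b+c,t-\delta)$ is therefore compatible if and only if
\begin{equation}\label{eq:qp}
f_z(y+c)\propto e^{-\delta y}f_z(y)\quad\text{for every }z.
\end{equation}
If $c=0$ this forces $\delta=0$. If $c\ne0$, it says that $\log f_z(y)+\delta y^2/(2c)$ has constant increments over steps of length $c$. That function is then linear plus a continuous function of period $|c|$. Integrability of $f_z$ forces $\delta/c>0$, and completing the square gives \eqref{eq:gp} with $s^2=c/\delta$. Conversely, \eqref{eq:gp} implies \eqref{eq:qp} with $\delta=c/s^2\neq0$. \qed

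\section*{Proof of Corollary \ref{cor}}

The hypothesis on $g_z$ gives (C3)(i), and it is unchanged when $g_z$ is replaced by $\psi=g_z\circ h$ with $h\in\cT$. Suppose that $\psi(y+c)=\psi(y)+\kappa$ for some $c>0$. The set of local extrema of $\psi$ is invariant under translation by $c$, so it is empty or infinite. Also $\psi(y+nc)=\psi(y)+n\kappa$, so a finite limit at either end forces $\kappa=0$ and then makes $\psi$ constant. Both alternatives in the hypothesis are contradicted, which proves (C3)(ii).

For the second statement, $g_1$ is constant on no interval and has finitely many local extrema. If it has at least one, (C3) holds by the first statement. Otherwise $g_1$ is strictly monotone, and (C3) holds if one of its limits is finite. In the remaining case, one of $\pm g_1$ is an increasing bijection of $\R$. It belongs to $\cT$ because it is continuously differentiable with finitely many critical points. Taking $h$ to be its inverse makes $g_1\circ h$ linear, so (C3) fails. \qed

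\section*{Proof of Proposition \ref{prop}}

Fix $b\in\R$. Put $x_z=\mu(a,z)-b$, and let $\zeta(y)\in\R^{d+1}$ have coordinates $(y-x_z)f_z(y)$. It suffices to find a bounded $w>0$ with $\int w\zeta=0$. Indeed, the density proportional to $wf_z$ then has mean $x_z$, and drawing $Y_0$ from it gives (C2) and (B1) with $\beta(a)=b$.

The vectors $\int u\zeta$, with $u\ge0$ bounded and measurable, form a convex cone. If this cone were not all of $\R^{d+1}$, it would lie in a closed half-space. There would then be $\lambda\ne0$ with $\lambda^\top\zeta(y)\ge0$ for almost every $y$. Let $j$ be the largest index with $\lambda_j\ne0$. The tail condition gives $\lambda^\top\zeta(y)\sim\lambda_jyf_j(y)$ as $|y|\to\infty$, which is negative in one of the tails. This is a contradiction. Hence some bounded $u\ge0$ satisfies $\int u\zeta=-\int\zeta$, and we take $w=1+u$. \qed

\section*{Proof of Theorem \ref{thm:mean}}

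Recall that $K_z$ is real analytic and strictly convex on $I_z$, and that its derivatives at $0$ are the cumulants $\kappa_j(z)$ of $F_z$.

\emph{Part (a).} Let $(\beta(\cdot),\gamma)$ and $(\tilde\beta(\cdot),\tilde\gamma)$ be compatible. Choose $z,z'$ with $\sigma^2(z)\ne\sigma^2(z')$, and put $\Delta=K_z'-K_{z'}'$. By \eqref{eq:mean},
\[
\Delta(\gamma a)-\Delta(\tilde\gamma a)=0\qquad(a\in\cA).
\]
The left side is analytic on the set of real $a$ for which $\gamma a$ and $\tilde\gamma a$ lie in $I_z\cap I_{z'}$. This set is an open interval containing $\cA$. Since $\cA$ is closed, it contains its accumulation point, so the function vanishes on the whole interval. Differentiating at $0$ gives $(\gamma-\tilde\gamma)\{\sigma^2(z)-\sigma^2(z')\}=0$. Thus $\gamma=\tilde\gamma$, and \eqref{eq:mean} determines $\beta(\cdot)$.

\emph{Part (b).} List the nonzero points of $\cA$ as $a_1,a_2,\dots$. Either the list is finite or $|a_j|\to\infty$. Let $s_j$ be the sign of $a_j$, and let $\delta_x$ denote the unit mass at $x$. Define the signed measure
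\[
\nu=\sum_E(-1)^{|E|}\exp\Big(-\sum_{j\in E}j|a_j|\Big)\,\delta_{\sum_{j\in E}js_j},
\]
where $E$ ranges over the finite sets of indices. For every $M>0$,
\[
\int e^{M|y|}\,|\nu|(dy)\le\prod_j\big(1+e^{j(M-|a_j|)}\big)<\infty.
\]
The Laplace transform of $\nu$ is therefore the entire function
\[
L(t)=\prod_j\big(1-e^{j(s_jt-|a_j|)}\big).
\]
It satisfies $L(a_j)=0$ for every $j$, and $L(0)>0$. The function $\rho=\phi''*\nu*\nu$ is continuous, $|\rho|$ has all exponential moments, and
\[
\int e^{ty}\rho(y)\,dy=t^2e^{t^2/2}L(t)^2.
\]
In particular $\int\rho=0$. With $C=1+\int|\rho|$, the functions
\[
f_0=(\phi+|\rho|)/C,\qquad f_1=(\phi+|\rho|+\rho)/C
\]
are thus continuous positive densities with all exponential moments. Assign $f_1$ to every level $z\ne0$.

The two moment generating functions differ by $t^2e^{t^2/2}L(t)^2/C$, which vanishes together with its derivative at every point of $\cA$. Hence $K_1'=K_0'$ on $\cA$. The means are equal, and the variances differ by $2L(0)^2/C>0$, so (B3) holds. Let the law of $Y$ given $A=a,Z=z$ be $F_z$ translated to have mean $K_0'(a)$. Then \eqref{eq:mean} is solved by $\gamma=1$, $\beta(\cdot)\equiv0$. It is also solved by $\gamma=0$, $\beta(a)=K_0'(a)-K_0'(0)$, and this function vanishes only at $0$ by strict convexity.

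\emph{Part (c).} Let $(\beta,\gamma)\ne(\tilde\beta,\tilde\gamma)$ be compatible. By \eqref{eq:mean}, $\gamma\ne\tilde\gamma$. The continuation argument of part (a) shows that, for each $z$,
\[
K_z'(\gamma a)-K_z'(\tilde\gamma a)=(\tilde\beta-\beta)a
\]
on a neighbourhood of $a=0$. Comparing Taylor coefficients gives
\[
(\gamma-\tilde\gamma)\sigma^2(z)=\tilde\beta-\beta,\qquad
(\gamma^j-\tilde\gamma^j)\kappa_{j+1}(z)=0\quad(j\ge2).
\]
The first equation shows that $\sigma^2(z)$ is constant. For odd $j$ we have $\gamma^j\ne\tilde\gamma^j$, so all cumulants of even order at least four vanish. Hence $K_z(t)+K_z(-t)=\sigma^2(z)t^2$ near $0$. In other words, the difference of two independent draws from $F_z$ is normal. The theorem of \citet{C36} states that if a sum of two independent random variables is normal, then so is each summand. Thus every $F_z$ is normal.

Conversely, if the $F_z$ are normal with common variance $\sigma^2$, then \eqref{eq:mean} involves the parameters only through $\beta+\gamma\sigma^2$. Neither is identified. \qed

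\section*{Proof of Theorem \ref{thm:binary}}

By \eqref{eq:mean}, an admissible value $\tilde\gamma$ is compatible if and only if $K_z'(\gamma)-K_z'(\tilde\gamma)$ does not depend on $z$. The corresponding effect is $\mu(1,0)-K_0'(\tilde\gamma)$, which is strictly decreasing in $\tilde\gamma$.

\emph{Part (a).} Identification for every $\gamma$ means that $\Delta=K_1'-K_0'$ is injective on $I_0\cap I_1$. An analytic function on an interval is injective if and only if its derivative is not identically zero and does not change sign.

\emph{Part (b).} Put $o_z=r_z/(1-r_z)$, $x=e^\gamma$ and $\tilde x=e^{\tilde\gamma}$. Then $K_z'(\gamma)=o_zx/(1+o_zx)$. If $\tilde\gamma\ne\gamma$ is compatible, there is $c\ne0$ such that every $o_z$ solves
\[
o(x-\tilde x)=c(1+ox)(1+o\tilde x).
\]
This is a quadratic equation in $o$ whose roots have product $1/(x\tilde x)$. It cannot have three distinct roots. If it has the two distinct roots $r/(1-r)$ and $r'/(1-r')$, then $\tilde\gamma=-\gamma-\operatorname{logit}r-\operatorname{logit}r'$.

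Conversely, for this $\tilde\gamma$ and levels $z,z'$ with risks $r,r'$, we have $K_z'(\tilde\gamma)=1-K_{z'}'(\gamma)$ and $K_{z'}'(\tilde\gamma)=1-K_z'(\gamma)$. The difference $K'(\gamma)-K'(\tilde\gamma)$ is therefore the same at both levels, so $\tilde\gamma$ is compatible. \qed

\section*{Proof of Theorem \ref{thm:est}}

Let $\mathbb H$ be the space of complex functions with norm $\|x\|^2=\int|x(t)|^2\phi(t)\,dt$, regarded as a real Hilbert space. Let $e(y)\in\mathbb H$ be the function $t\mapsto e^{\mathrm{i}ty}$. It has norm $1$, and its first two derivatives in $y$ have finite constant norms. Define
\[
U(b)=\int e\,u_b,\quad U_0(b)=\int u_b,\quad V(b)=\int e\,v_b,\quad V_0(b)=\int v_b,\quad \Psi=UV_0-VU_0.
\]
These are continuously differentiable in $b$. Denote their sample versions by hats, so that $\hat\beta$ minimizes $\|\hat\Psi(b)\|$.

\emph{Step 1: the population criterion.} Let $\bar u_b=u_b/U_0(b)$ and $\bar v_b=v_b/V_0(b)$. Then
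\[
\Psi(b)=U_0(b)V_0(b)\int e\,(\bar u_b-\bar v_b).
\]
By uniqueness of Fourier transforms, $\Psi(b)=0$ if and only if $\bar u_b=\bar v_b$. By Theorem~\ref{thm:main}(b), this happens only at $b=\beta$. Write $\bar u=\bar u_\beta$ and $\bar e=\int e\,\bar u$. By \eqref{eq:key}, the derivative of $\log(u_b/v_b)(y)$ at $b=\beta$ is $g_1'(y)$. Hence
\[
\Psi'(\beta)=U_0(\beta)V_0(\beta)\,\xi,\qquad
\xi=\int e\,\bar u\Big(g_1'-\int\bar ug_1'\Big)=\int(e-\bar e)\,\bar u\,g_1'.
\]
The function $\bar ug_1'$ is integrable because $p_{11}'$ and $p_{10}'$ are bounded. If $\xi=0$, then $g_1'$ is constant by Fourier uniqueness, and $g$ is linear-periodic. So $\xi\ne0$.

\emph{Step 2: uniform convergence.} Condition on the sequence $(A_i,Z_i)$. The four cells are then independent samples, and almost surely $n_{az}/n\to\pi_{az}$. For $r=0,1,2$, the derivative $\hat U^{(r)}(b)$ is a two-sample $U$-statistic with kernel
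\[
k_r(x,y)=e(y)\,\partial_b^r\phi_\tau(x-y-b).
\]
Integrating out $x$ against $p_{11}$, or $y$ against $p_{00}$, gives respectively
\begin{equation}\label{eq:proj}
e(y)\,(\phi_\tau*p_{11}^{(r)})(y+b)\qquad\text{and}\qquad(-1)^r\{\phi_\tau*(e\,p_{00})^{(r)}\}(x-b).
\end{equation}
Both are bounded in norm, uniformly in $x,y,b$ and $\tau$. Since $p_{11}$ is bounded, $E\|k_r\|^2\le C\tau^{-2r-1}$. The Hoeffding decomposition now gives, uniformly in $b$,
\[
E\|\hat U^{(r)}(b)-E\hat U^{(r)}(b)\|^2\le C(n^{-1}+n^{-2}\tau^{-2r-1})=O(n^{-1/3}).
\]
Any continuously differentiable $W:B\to\mathbb H$ satisfies $\sup_B\|W\|^2\le C\int_B(\|W\|^2+\|W'\|^2)$. Apply this to $\hat U-E\hat U$ and to its derivative. By \eqref{eq:proj} and boundedness of $p_{11}''$, the biases of $\hat U$ and $\hat U'$ are uniformly $O(\tau^2)$ and $O(\tau)$. The same argument applies to $\hat V$, and to $\hat U_0$ and $\hat V_0$ with $e$ replaced by $1$. Consequently
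\begin{equation}\label{eq:unif}
\sup_{b\in B}\big\{\|\hat\Psi(b)-\Psi(b)\|+\|\hat\Psi'(b)-\Psi'(b)\|\big\}\xrightarrow{p}0.
\end{equation}
Together with Step 1 and compactness of $B$, this proves that $\hat\beta\xrightarrow{p}\beta$.

\emph{Step 3: linearization.} Take $r=0$ and $b=\beta$. The degenerate term of the Hoeffding decomposition has second moment $O(n^{-2}\tau^{-1})=o(n^{-1})$. Removing the convolutions in \eqref{eq:proj} causes a uniform error $O(\tau^2)=o(n^{-1/2})$. Therefore
\[
\hat U(\beta)-U(\beta)=\frac1{n_{11}}\sum_{i\in C_{11}}(e\,p_{00})(Y_i-\beta)+\frac1{n_{00}}\sum_{j\in C_{00}}e(Y_j)p_{11}(Y_j+\beta)-2U(\beta)+o_p(n^{-1/2}),
\]
and likewise for $\hat V,\hat U_0,\hat V_0$. All four errors are $O_p(n^{-1/2})$. Since $U=U_0\bar e$ and $V=V_0\bar e$ at $\beta$, we obtain, with all terms evaluated at $\beta$,
\begin{equation}\label{eq:lin}
\hat\Psi=V_0(\hat U-\bar e\,\hat U_0)-U_0(\hat V-\bar e\,\hat V_0)+O_p(n^{-1}).
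\end{equation}

With probability tending to one, $\hat\beta$ is interior to $B$, so that $\langle\hat\Psi'(\hat\beta),\hat\Psi(\hat\beta)\rangle=0$. Substitute
\[
\hat\Psi(\hat\beta)=\hat\Psi(\beta)+(\hat\beta-\beta)\int_0^1\hat\Psi'\big(\beta+s(\hat\beta-\beta)\big)\,ds
\]
and use \eqref{eq:unif}. This gives
\[
\hat\beta-\beta=-\frac{\langle\Psi'(\beta),\hat\Psi(\beta)\rangle}{\|\Psi'(\beta)\|^2}+o_p(n^{-1/2}).
\]
Define $\omega(y)=\bar u(y)\langle\xi,e(y)-\bar e\rangle/\|\xi\|^2$, so that $\int\omega=0$ and $\int\omega g_1'=1$. Inserting \eqref{eq:lin} and the expansions preceding it, we find
\[
\hat\beta-\beta=-\sum_{a,z}\frac{(-1)^{a+z}}{n_{az}}\sum_{i\in C_{az}}\frac{\omega(Y_i-\beta a)}{p_{az}(Y_i)}+o_p(n^{-1/2}).
\]
The summands have mean zero. They are bounded because $\bar u=\bar u_\beta=\bar v_\beta$ and the four densities are bounded. The central limit theorem yields the result, with
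\begin{equation}\label{eq:Sigma}
\Sigma=\sum_{a,z}\frac1{\pi_{az}}\int\frac{\omega(y)^2}{p_{az}(y+\beta a)}\,dy.
\end{equation}
This is finite, and it is positive because $\int\omega g_1'=1$. The limit does not depend on the conditioning sequence, so the convergence also holds unconditionally. \qed

\end{document}
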